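\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pk}[2][\mathcal H]{\mathcal P_{#2}(#1)}
\newcommand{\fs}[1][\mathcal H]{\mathcal F_s(#1)}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title{Schatten isometries of Grassmann spaces via Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plevnik and Rani recently determined all isometries, surjective or not, of the
space of rank $k$ projections on a complex Hilbert space with respect to the
Schatten $p$-(quasi)norm, $0<p\le\infty$. We give a short proof of their
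theorem. Parseval's identity on a $k$-dimensional torus of projections shows
that every such isometry preserves $\tr PQ$. An inequality for eigenvalues then
reduces the problem to Wigner's theorem on rank one projections, which is the
only preserver theorem that we use.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HH$ is a complex Hilbert space, $\fs$ is the real vector space of
self-adjoint operators of finite rank on $\HH$, and $\pk{k}\subset\fs$ is the
Grassmann space of orthogonal projections of rank $k$. For $A\in\fs$ we put
$\|A\|_p=(\tr|A|^p)^{1/p}$ when $0<p<\infty$, and $\|A\|_\infty$ stands for the
operator norm. The purpose of this note is to give a simple proof of the
following theorem of Plevnik and Rani \cite[Theorem 1.1]{pr}.

\begin{theorem}\label{main}
Let $0<p\le\infty$ and let $k$ be a positive integer with $k<\dim\HH$. A map
$\phi\colon\pk{k}\to\pk{k}$ satisfies
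\begin{equation}\label{piso}
\|\phi(P)-\phi(Q)\|_p=\|P-Q\|_p,\qquad P,Q\in\pk{k},
\end{equation}
if and only if, for some linear or conjugate-linear isometry
$U\colon\HH\to\HH$, one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\phi(P)=UPU^\ast$ for all $P\in\pk{k}$;
\item $\dim\HH=2k>2$ and $\phi(P)=I-UPU^\ast$ for all $P\in\pk{k}$.
\end{enumerate}
\end{theorem}

For $k=1$, condition \eqref{piso} says that $\phi$ preserves the transition
probability $\tr PQ$, so this case is the non-bijective form of Wigner's theorem
\cite{wig,geh-wig}. For general $k$, surjective isometries were described by
Botelho, Jamison and Moln\'ar \cite{bjm} and by Geh\'er and \v Semrl
\cite{gehse} for $p=\infty$, and by Qian et al.\ \cite{qian} for $p<\infty$.
Geh\'er \cite{geh-grass}, building on work of Moln\'ar \cite{mol}, settled the
case $p=2$ without assuming surjectivity. Other approaches to that case, and
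extensions of it, can be found in \cite{pankov,plevnik,qwwy}.

The proof in \cite{pr} shows that $\phi$ preserves orthogonality and the
relation $R\le P+Q$ for orthogonal $P$ and $Q$, with separate metric
characterizations for $p<2$ and $p\ge2$. For the operator norm, orthogonality is
detected by embedding the unitary group into an equidistance set. That step uses
results of \cite{gehse}, a lemma on resolving sets in the unitary group, and
invariance of domain. The proof is completed by a characterization of adjacency,
a version of Chow's theorem, the classification in \cite{gehse}, and Geh\'er's
theorem.

We proceed differently and show directly that $\phi$ preserves $\tr PQ$, or
equivalently the Hilbert--Schmidt distance. Any two projections lie on a torus
obtained by rotating $k$ lines in mutually orthogonal planes. We restrict $\phi$
to this torus and expand it in a Fourier series. Comparing the $\ell^p$ and
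$\ell^2$ norms along the axes (if $p\le2$) or the diagonals (if $p\ge2$) bounds
the Dirichlet energy of this restriction from above. One Hilbert--Schmidt
distance along the diagonals is known exactly, and it gives the same bound from
below. Equality leaves only the lowest harmonics, and the claim follows. This is
done in Section~\ref{sec:fourier}. It reduces Theorem~\ref{main} to Geh\'er's
theorem. To keep the proof self-contained, we derive that theorem from Wigner's
in Section~\ref{sec:linear}, replacing adjacency, invariance of domain and
Chow's theorem by the elementary Lemma~\ref{eig}. No result of \cite{pr},
\cite{gehse} or \cite{geh-grass} is assumed.

Several ideas are borrowed. The use of Bessel's inequality in an exterior power
in Lemma~\ref{exact} comes from \cite[Lemma 5.1]{pr}, where it bounds the size
of a family of projections. Our observation is that the case of equality
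determines all principal angles. Comparisons between the exponents $p$ and $2$
also appear in \cite[Lemmas 3.1 and 4.1]{pr}. Studying Hilbert space valued maps
by Fourier analysis, and playing diagonals against edges, are familiar
techniques in metric geometry; see \cite{enflo,kn,vns}. In
Section~\ref{sec:linear}, the linear extension is Moln\'ar's \cite{mol}, and the
passage from dimension $2k$ to higher dimensions follows
\cite[Section 2.2]{geh-grass}.

\section{Preliminaries}

We use Wigner's theorem in the following form; a short proof is given in
\cite{geh-wig}.

\begin{theorem}\label{wigner}
Let $\KK$ be a complex Hilbert space and let
$\psi\colon\pk[\KK]{1}\to\pk[\KK]{1}$ satisfy $\tr\psi(P)\psi(Q)=\tr PQ$ for all
$P,Q\in\pk[\KK]{1}$. Then there is a linear or conjugate-linear isometry
$U\colon\KK\to\KK$ with $\psi(P)=UPU^\ast$ for all $P\in\pk[\KK]{1}$.
\end{theorem}

We write $|x|_p$ for the $\ell^p$-(quasi)norm of $x\in\RR^k$ and
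$e_1,\dots,e_k$ for the standard basis of $\RR^k$, and we set $1/\infty=0$.

Suppose that $\dim\HH\ge2k$. Given an orthonormal system
$u_1,v_1,\dots,u_k,v_k$ in $\HH$ and $\theta\in\RR^k$, let $P_\theta\in\pk{k}$
be the projection onto the span of the vectors
\[
\cos\theta_j\,u_j+\sin\theta_j\,v_j,\qquad j=1,\dots,k.
\]
We call the family $(P_\theta)$ a \emph{torus}. It is $\pi$-periodic in each
variable. On the plane spanned by $u_j$ and $v_j$, the operator
$P_{\theta+h}-P_\theta$ has eigenvalues $\pm\sin h_j$, and it vanishes on the
orthogonal complement of these planes. Therefore
\begin{equation}\label{torus}
\|P_{\theta+h}-P_\theta\|_p=2^{1/p}\,|(\sin h_1,\dots,\sin h_k)|_p,
\qquad\theta,h\in\RR^k.
\end{equation}

The next lemma is the classical description of a pair of subspaces by principal
angles.

\begin{lemma}\label{angles}
Suppose that $\dim\HH\ge2k$ and let $P,Q\in\pk{k}$. Then there are a torus
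$(P_\theta)$ and $\varphi\in[0,\frac\pi2]^k$ such that $P=P_0$ and
$Q=P_\varphi$.
\end{lemma}

\begin{proof}
The singular value decomposition provides orthonormal bases $(u_j)$ of $\ran P$
and $(y_j)$ of $\ran Q$ with $\langle y_i,u_j\rangle=\delta_{ij}\cos\varphi_j$.
The vectors $y_j-\cos\varphi_j\,u_j$ lie in $\ker P$, are mutually orthogonal,
and have norms $\sin\varphi_j$. As $\dim\ker P\ge k$, we can write them as
$\sin\varphi_j\,v_j$ with orthonormal $v_1,\dots,v_k\in\ker P$.
\end{proof}

The numbers $\varphi_j$ are the \emph{principal angles} between $P$ and $Q$. If
$s=(\sin\varphi_1,\dots,\sin\varphi_k)$, then \eqref{torus} gives
\begin{equation}\label{dist}
\|P-Q\|_p=2^{1/p}|s|_p\qquad\text{and}\qquad
k-\tr PQ=\tfrac12\|P-Q\|_2^2=|s|_2^2.
\end{equation}
Let $\xi_P\in\bigwedge^k\HH$ be the exterior product of an orthonormal basis of
$\ran P$. It is a unit vector, determined by $P$ up to a scalar of modulus one.
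The inner product of two exterior products is the determinant of the matrix of
inner products of their factors \cite[Section I.5]{bhat}. Using the bases
$(u_j)$ and $(y_j)$ above, we get
\begin{equation}\label{wedge}
|\langle\xi_P,\xi_Q\rangle|^2=\prod_{j=1}^k\cos^2\varphi_j.
\end{equation}

\section{Preservation of the transition probability}\label{sec:fourier}

In this section $\dim\HH\ge2k$, $0<p\le\infty$, and $\phi\colon\pk{k}\to\pk{k}$
satisfies \eqref{piso}. Fix a torus $(P_\theta)$ and put
\[
f(\theta)=\phi(P_\theta),\qquad
D(\theta,h)=\tfrac12\|f(\theta+h)-f(\theta)\|_2^2,\qquad\theta,h\in\RR^k.
\]
We are going to show that $D(\theta,h)=\sum_j\sin^2h_j$. Let $s\in[0,1]^k$ be
the vector of sines of the principal angles between $f(\theta)$ and
$f(\theta+h)$. By \eqref{piso}, \eqref{torus} and \eqref{dist},
\begin{equation}\label{basic}
D(\theta,h)=|s|_2^2\qquad\text{and}\qquad
|s|_p=|(\sin h_1,\dots,\sin h_k)|_p.
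\end{equation}
Since $|s|_2^2\le k|s|_p^2$, it follows that $f$ is continuous in the
Hilbert--Schmidt norm. Below, $\epsilon$ always ranges over $\{-1,1\}^k$.

\begin{lemma}\label{compare}
The following hold for all $\theta\in\RR^k$, $t\in\RR$, and all $j$ and
$\epsilon$.
\begin{enumerate}[\rm(a)]
\item If $p\le2$, then $D(\theta,te_j)\le\sin^2t$.
\item If $p\ge2$, then $D(\theta,te_j)\ge\sin^2t$ and
$D(\theta,t\epsilon)\le k\sin^2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{basic} we have $|s|_p=|\sin t|$ for $h=te_j$, and
$|s|_p=k^{1/p}|\sin t|$ for $h=t\epsilon$. Now use $|s|_2\le|s|_p$ if $p\le2$,
and $|s|_p\le|s|_2\le k^{1/2-1/p}|s|_p$ if $p\ge2$.
\end{proof}

\begin{lemma}\label{exact}
Let $\tau=\frac\pi2$ if $p<\infty$, and $\tau=\frac\pi4$ if $p=\infty$. Then
$D(\theta,\tau\epsilon)=k\sin^2\tau$ for all $\theta$ and $\epsilon$.
\end{lemma}

\begin{proof}
If $p<\infty$ and $h=\frac\pi2\epsilon$, then \eqref{basic} gives
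$\sum_js_j^p=k$. Hence $s=(1,\dots,1)$, as required.

Let $p=\infty$, and write $Q=f(\theta)$ and
$Q_\epsilon=f(\theta+\frac\pi4\epsilon)$. If $\epsilon\ne\epsilon'$, then some
coordinate of $\frac\pi4(\epsilon-\epsilon')$ is $\pm\frac\pi2$. By
\eqref{basic}, some principal angle between $Q_\epsilon$ and $Q_{\epsilon'}$ is
then $\frac\pi2$. So \eqref{wedge} shows that the $2^k$ vectors
$\xi_{Q_\epsilon}$ are orthonormal, and Bessel's inequality gives
\[
\sum_\epsilon|\langle\xi_Q,\xi_{Q_\epsilon}\rangle|^2\le1.
\]
By \eqref{basic} again, all principal angles between $Q$ and $Q_\epsilon$ are at
most $\frac\pi4$. Thus, by \eqref{wedge}, each of the $2^k$ summands is at least
$2^{-k}$. Consequently each equals $2^{-k}$, and all these angles equal
$\frac\pi4$. This gives $D(\theta,\frac\pi4\epsilon)=\frac k2$.
\end{proof}

\begin{lemma}\label{harm}
There are self-adjoint Hilbert--Schmidt operators $C$, $A_j$, $B_j$ such that
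\begin{equation}\label{first}
f(\theta)=C+\sum_{j=1}^k\left(A_j\cos2\theta_j+B_j\sin2\theta_j\right),
\qquad\theta\in\RR^k.
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ is continuous, $\pi$-periodic in each variable, and takes
values in the Hilbert space of Hilbert--Schmidt operators. For $m\in\ZZ^k$ let
\[
\widehat f(m)=\frac1{\pi^k}\int_{[0,\pi]^k}f(\theta)\,e^{-2i\,m\cdot\theta}\,d\theta,
\qquad w_m=2\|\widehat f(m)\|_2^2.
\]
The Fourier coefficients of $f(\cdot+h)-f$ are
$(e^{2i\,m\cdot h}-1)\widehat f(m)$, so Parseval's identity reads
\begin{equation}\label{parseval}
\overline D(h):=\frac1{\pi^k}\int_{[0,\pi]^k}D(\theta,h)\,d\theta
=\sum_{m\in\ZZ^k}w_m\sin^2(m\cdot h).
\end{equation}
By Fatou's lemma, for every $h\in\RR^k$,
\[
\sum_mw_m(m\cdot h)^2\le\liminf_{t\to0}\frac{\overline D(th)}{\sin^2t}.
\]
Hence Lemma~\ref{compare} gives $\sum_mw_mm_j^2\le1$ for every $j$ if $p\le2$,
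and $\sum_mw_m(m\cdot\epsilon)^2\le k$ for every $\epsilon$ if $p\ge2$. Since
$\sum_jm_j^2=2^{-k}\sum_\epsilon(m\cdot\epsilon)^2$, in both cases we obtain the
energy bound
\begin{equation}\label{energy}
2^{-k}\sum_\epsilon\sum_mw_m(m\cdot\epsilon)^2\le k.
\end{equation}
On the other hand, Lemma~\ref{exact} and \eqref{parseval} give
\begin{equation}\label{lower}
2^{-k}\sum_\epsilon\sum_mw_m\frac{\sin^2(\tau\,m\cdot\epsilon)}{\sin^2\tau}=k.
\end{equation}
For an integer $n$, the quotient $\sin^2(n\tau)/\sin^2\tau$ equals $n^2$ if
$|n|\le1$, and it is at most $2<n^2$ if $|n|\ge2$. Comparing \eqref{energy} and
\eqref{lower} term by term, we see that $w_m\ne0$ is possible only if
$|m\cdot\epsilon|\le1$ for all $\epsilon$, that is, only if $\sum_j|m_j|\le1$.
So $\widehat f$ is supported on $\{0,\pm e_1,\dots,\pm e_k\}$. As $f$ is
continuous and has self-adjoint values, \eqref{first} follows.
\end{proof}

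\begin{proposition}\label{trace}
We have $\tr\phi(P)\phi(Q)=\tr PQ$ for all $P,Q\in\pk{k}$.
\end{proposition}

\begin{proof}
Choose the torus as in Lemma~\ref{angles}, so that $P=P_0$ and $Q=P_\varphi$.
Each $f(\theta)$ is a projection of rank $k$, so the trigonometric polynomial
$\tr f(\theta)^2$ is constant. Expand it using \eqref{first}. The coefficients
of $\cos4\theta_j$ and $\sin4\theta_j$ are $\frac12(\tr A_j^2-\tr B_j^2)$ and
$\tr A_jB_j$. For $i<j$, the coefficients of the four products of
$\cos2\theta_i$ or $\sin2\theta_i$ with $\cos2\theta_j$ or $\sin2\theta_j$ are
$2\tr A_iA_j$, $2\tr A_iB_j$, $2\tr B_iA_j$ and $2\tr B_iB_j$. All these
coefficients must vanish. Thus $A_1,B_1,\dots,A_k,B_k$ are mutually orthogonal
in the Hilbert--Schmidt inner product, and $\|A_j\|_2=\|B_j\|_2$. It now follows
from \eqref{first} that
\[
D(\theta,h)=\sum_{j=1}^kc_j\sin^2h_j,\qquad\text{where }c_j=2\|A_j\|_2^2.
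\]
Lemma~\ref{exact} gives $\sum_jc_j=k$. By Lemma~\ref{compare}, either $c_j\le1$
for all $j$ or $c_j\ge1$ for all $j$. Hence $c_1=\dots=c_k=1$, and \eqref{dist}
yields
\[
k-\tr\phi(P)\phi(Q)=D(0,\varphi)=\sum_{j=1}^k\sin^2\varphi_j=k-\tr PQ.\qedhere
\]
\end{proof}

\section{Reduction to rank one}\label{sec:linear}

In this section $k\ge2$, $\dim\HH\ge2k$, and $\phi\colon\pk{k}\to\pk{k}$ is a
map satisfying $\tr\phi(P)\phi(Q)=\tr PQ$ for all $P,Q\in\pk{k}$. For a
finite-dimensional subspace $X\subseteq\HH$ we denote by $I_X$ the projection
onto $X$, and we identify $\fs[X]$ with the space of all $A\in\fs$ with
$\ran A\subseteq X$.

If $E_0,\dots,E_k$ are mutually orthogonal rank one projections with sum $R$,
then $E_0=\frac1k\sum_{j=0}^k(R-E_j)-(R-E_0)$. Hence $\pk{k}$ spans $\fs$, and
$\pk[X]{k}$ spans $\fs[X]$ whenever $\dim X>k$. The assumption on $\phi$ gives
$\|\sum_ia_i\phi(P_i)\|_2=\|\sum_ia_iP_i\|_2$ for all finite real linear
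combinations of elements of $\pk{k}$. Therefore $\phi$ extends to an injective
linear map $\Phi\colon\fs\to\fs$ with
\begin{equation}\label{inner}
\tr\Phi(A)\Phi(B)=\tr AB,\qquad A,B\in\fs.
\end{equation}

\begin{lemma}\label{eig}
Let $\dim X=2k$ and let $B\in\fs[X]$ satisfy $\tr B=\tr B^2=1$ and $\tr BP\ge0$
for all $P\in\pk[X]{k}$. Then $B$ or $\frac1kI_X-B$ belongs to $\pk[X]{1}$.
\end{lemma}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_{2k}$ be the eigenvalues of $B$ on $X$. By
assumption, $\sum_{j>k}\lambda_j\ge0$. Put $\mu_j=\lambda_j-\lambda_k$,
$a=\sum_{j\le k}\mu_j$ and $b=-\sum_{j>k}\mu_j$. Since $\mu_j\ge0$ for $j\le k$
and $\mu_j\le0$ for $j>k$, we have
\[
a,b\ge0,\qquad\sum_j\mu_j^2\le a^2+b^2,\qquad
\sum_j|\mu_j|=a+b=1-2\sum_{j>k}\lambda_j\le1.
\]
The expression $2k\sum_j\lambda_j^2-(\sum_j\lambda_j)^2=2k-1$ does not change
when the same number is subtracted from all $\lambda_j$. Hence
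\begin{align*}
2k-1=2k\sum_j\mu_j^2-(a-b)^2&\le2k(a^2+b^2)-(a-b)^2\\
&=(2k-1)(a+b)^2-4(k-1)ab\le2k-1.
\end{align*}
Equality holds throughout. As $k\ge2$, this gives $ab=0$, $a+b=1$ and
$\sum_j\mu_j^2=1=\sum_j|\mu_j|$. So one $\mu_j$ equals $\pm1$ and the others
vanish, that is, $B=\lambda_kI_X\pm E$ with $E\in\pk[X]{1}$. From $\tr B=1$ we
get $B=E$ or $B=\frac1kI_X-E$.
\end{proof}

\begin{lemma}\label{local}
Let $X\subseteq\HH$ be a subspace of dimension $2k$. Then $\Phi(I_X)=I_Y$ for a
subspace $Y$ of dimension $2k$, and there is a unitary or anti-unitary operator
$V\colon X\to Y$ such that either $\Phi(E)=VEV^\ast$ for all $E\in\pk[X]{1}$, or
$\Phi(E)=\frac1kI_Y-VEV^\ast$ for all $E\in\pk[X]{1}$.
\end{lemma}

\begin{proof}
For every $P\in\pk[X]{k}$ we have $\tr\phi(P)\phi(I_X-P)=0$, so the projections
$\phi(P)$ and $\phi(I_X-P)$ have orthogonal ranges. Their sum is $\Phi(I_X)$.
Thus $\Phi(I_X)=I_Y$ with $\dim Y=2k$, and $\phi$ maps $\pk[X]{k}$ into
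$\pk[Y]{k}$. It follows that $\Phi$ maps $\fs[X]$ into $\fs[Y]$. It is onto,
since it is injective and the dimensions agree. Let $\Psi\colon\fs[Y]\to\fs[X]$
be the inverse map.

Take $F\in\pk[Y]{1}$ and put $B=\Psi(F)$. By \eqref{inner},
\[
\tr B=\tr FI_Y=1,\qquad\tr B^2=\tr F^2=1,\qquad\tr BP=\tr F\phi(P)\ge0
\]
for all $P\in\pk[X]{k}$. So Lemma~\ref{eig} shows that $\Psi(F)$ lies in one of
the compact sets $\pk[X]{1}$ and $\frac1kI_X-\pk[X]{1}$. These sets are
disjoint, as their elements have ranks $1$ and $2k$, respectively. Since
$\pk[Y]{1}$ is connected, $\Psi$ maps all of it into one of them.

In the first case let $\psi(F)=\Psi(F)$, and in the second let
$\psi(F)=\frac1kI_X-\Psi(F)$. Then $\psi$ maps $\pk[Y]{1}$ into $\pk[X]{1}$. In
both cases $\tr\psi(F)\psi(F')=\tr FF'$, by \eqref{inner} and the equalities
$\tr\Psi(F)=1$ and $\tr I_X=2k$. As $\dim X=\dim Y<\infty$,
Theorem~\ref{wigner} provides a unitary or anti-unitary operator
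$V\colon X\to Y$ with $\psi(VEV^\ast)=E$ for all $E\in\pk[X]{1}$. Applying
$\Phi$ to this equality finishes the proof.
\end{proof}

\begin{proposition}[Geh\'er \cite{geh-grass}]\label{geher}
The map $\phi$ has one of the forms {\rm(i)} and {\rm(ii)} of
Theorem~\ref{main}.
\end{proposition}

\begin{proof}
If $\dim\HH=2k$, apply Lemma~\ref{local} with $X=\HH$ and write $P\in\pk{k}$ as
a sum of $k$ rank one projections. The two alternatives give (i) and (ii).

Let $\dim\HH>2k$ and $E\in\pk{1}$. Choose distinct subspaces $X_1$ and $X_2$ of
dimension $2k$ containing $\ran E$, and let $Y_1$ and $Y_2$ be the corresponding
subspaces from Lemma~\ref{local}. If $\Phi(E)\notin\pk{1}$, then the second
alternative holds for both, so $Y_1=\ran\Phi(E)=Y_2$. This means that
$\Phi(I_{X_1})=\Phi(I_{X_2})$, contrary to the injectivity of $\Phi$. Hence
$\Phi$ maps $\pk{1}$ into itself. By \eqref{inner} and Theorem~\ref{wigner},
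there is a linear or conjugate-linear isometry $U$ with $\Phi(E)=UEU^\ast$ for
all $E\in\pk{1}$, and (i) follows by linearity.
\end{proof}

\section{Proof of Theorem \ref{main}}

Maps of the forms (i) and (ii) preserve the nonzero singular values of $P-Q$,
with multiplicities, so they satisfy \eqref{piso}.

Conversely, let $\phi$ satisfy \eqref{piso}. If $\dim\HH\ge2k$, then $\phi$
preserves $\tr PQ$ by Proposition~\ref{trace}. The conclusion follows from
Theorem~\ref{wigner} when $k=1$, and from Proposition~\ref{geher} when $k\ge2$.

Finally, suppose that $k<\dim\HH<2k$, and put $l=\dim\HH-k$. The map
$Q\mapsto I-\phi(I-Q)$ preserves $\|\cdot\|_p$-distances on $\pk{l}$, and
$\dim\HH>2l$. By the case already proved, it equals $Q\mapsto UQU^\ast$ for a
linear or conjugate-linear isometry $U$. Since $\HH$ is finite-dimensional,
$UU^\ast=I$. Therefore $\phi(P)=I-U(I-P)U^\ast=UPU^\ast$ for all $P\in\pk{k}$.
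\qed

\end{document}
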